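\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Minkowski inequality in convex cones]{The Minkowski inequality for arbitrary hypersurfaces in narrow convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Minkowski inequality between total absolute mean curvature and area for all embedded free boundary hypersurfaces in a convex cone of $\R^n$, $n\geq3$, whose aperture is below an explicit dimensional bound. No assumption is made on the curvature, topology or position of the hypersurface, and equality holds only for spherical caps about the vertex. For connected domains containing the vertex of a cone in $\R^3$, we obtain the same inequality up to aperture $\pi/2$, and sharp mean width and $p$-capacity inequalities for every aperture.
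\end{abstract}

\maketitle

\section{Introduction}

Sharp inequalities for the mean curvature lie behind many symmetry theorems for overdetermined problems. An example is the work of Ma, Yang and Yin \cite{MYY} on the $p$-capacitary potential of a domain in a convex cone. They convert a constant gradient on the relative boundary into a lower bound for its mean curvature, and then identify the domain by the Heintze--Karcher inequality.

Capacitary potentials also serve to prove such inequalities \cite{AFM,XY}. The main target has been the Minkowski inequality
\begin{equation}\label{euclid}
\int_{\Sigma}H\ \geq\ (n-1)\,|S^{n-1}|^{\frac1{n-1}}\,|\Sigma|^{\frac{n-2}{n-1}},
\end{equation}
where $\Sigma$ bounds a domain in $\R^n$ and $H$ is the sum of its principal curvatures. It is classical for convex domains. Guan and Li \cite{GL} proved it for star-shaped mean convex domains. For outward minimizing domains it is due to Huisken; see \cite{FS,AFM}. A long-standing problem asks whether it holds for all mean convex domains, or even for all domains if $H$ is replaced by $|H|$; see \cite{DHMT,CEK}.

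For $n=3$ this problem has just been solved, by Li and Li \cite{LL}, by Fogagnolo and Mazzieri \cite{FM}, and in \cite{MW}. Shortly before, Topping \cite{To} had shown that the total absolute mean curvature of a connected embedded surface sharply controls its mean width; Miura \cite{Mi} treated immersed surfaces. For $n\geq4$, all the sharp results we know of restrict the hypersurface; see \cite{LL2} for a recent one.

In convex cones, Cruz \cite{Cr} obtained capacity inequalities by inverse mean curvature flow. Benatti, Fogagnolo and Mazzieri \cite{BFM} proved a sharp inequality on manifolds with nonnegative Ricci curvature. These methods control the area of the outward minimizing hull, which can be arbitrarily small compared with $|\Sigma|$. This leaves the following question.

\smallskip
\textit{In dimension $n\geq4$, is there a convex cone in which the sharp Minkowski inequality holds for every hypersurface?}
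\smallskip

We show that every sufficiently narrow convex cone has this property.

Put $m=n-1\geq2$. Let $\cC\subsetneq\R^n$ be an open convex cone with vertex $O$. As in \cite{MYY}, we assume that $\partial\cC\setminus\{O\}$ is smooth. Let $\omega=\cC\cap S^m$, and call the spherical diameter $\beta$ of $\omega$ the \emph{aperture}.

A nonempty bounded open set $\Omega\subset\cC$ is \emph{admissible} if it lies on one side of $\Sigma:=\partial\Omega\cap\cC$, and $\overline\Sigma$ is a compact embedded $C^2$ hypersurface which avoids $O$ and meets $\partial\cC$ orthogonally along its possibly empty boundary. The mean curvature refers to the outer normal $\nu$. We say that $\Omega$ \emph{contains the vertex} if it contains $B_r\cap\cC$ for some $r>0$, where $B_r=B_r(O)$. The model is the sector $B_R\cap\cC$, for which
$$|\Sigma|=|\omega|R^m,\qquad \int_\Sigma H=m|\omega|R^{m-1}.$$

Our main result is the following.

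\begin{theorem}\label{main}
Let $\Omega\subset\cC$ be admissible. Assume that either
\begin{enumerate}
\item[(i)] $n\geq3$ and $\beta\leq \dfrac1{200\,n^5}$, or
\item[(ii)] $n=3$, $\beta\leq\pi/2$, and $\Omega$ is connected and contains the vertex.
\end{enumerate}
Then
\begin{equation}\label{mink}
\int_\Sigma|H|\ \geq\ (n-1)\,|\omega|^{\frac1{n-1}}\,|\Sigma|^{\frac{n-2}{n-1}}.
\end{equation}
Equality holds if and only if $\Omega=B_R\cap\cC$ for some $R>0$.
\end{theorem}

In particular, in the cones of case (i) the Minkowski inequality holds for every mean convex domain, in every dimension.

In dimension three we also bound the capacity studied in \cite{MYY}, with no restriction on the aperture. Let ${\rm Cap}_p(\Omega;\cC)$ be the infimum of $\frac1p\int_{\cC}|\nabla\phi|^p$ over Lipschitz functions which equal $1$ on $\Omega$ and vanish at infinity. Let $h(\theta)=\sup_{x\in\Omega}\langle x,\theta\rangle$.

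\begin{theorem}\label{width}
Let $n=3$, let the aperture be arbitrary, and let $\Omega$ be a connected admissible set containing the vertex. Then
\begin{equation}\label{wineq}
\int_\Sigma H^+\ \geq\ 2\int_\omega h,
\end{equation}
and for $1<p<3$,
\begin{equation}\label{capineq}
{\rm Cap}_p(\Omega;\cC)\leq\frac{|\omega|}p\Big(\frac{3-p}{p-1}\Big)^{p-1}\Big(\frac1{2|\omega|}\int_\Sigma H^+\Big)^{3-p}.
\end{equation}
Sectors give equality in both.
\end{theorem}

\begin{remark}
We do not settle the Euclidean problem for $n\geq4$. The aperture allowed in (i) is very small, and we have not tried to optimize it. For $n=3$ and $\beta>\pi/2$, our argument for (ii) gives \eqref{mink} only with an extra factor $\sqrt3/2$ on the right.
\end{remark}

Let us describe the proofs and their sources. The area lost in passing to the hull can be estimated by differentiating under dilations, as is done for $\R^3$ in \cite{MW}. This estimate involves the outer radius of $\Omega$. For $n\geq4$ the radius is not controlled by $\int|H|$, because long thin tentacles cost almost nothing.

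We overcome this with two estimates. The first shows that, in a narrow cone, the part of $\Sigma$ beyond the radius of the model sector carries enough curvature to be cut off. It is a localized form of the ABP method of \cite{CRS,Br,Br2}. The second treats hypersurfaces whose area is much larger than that of their hull. It applies Serre's transport argument \cite{Se} to the sum of the surface stress and an isotropic stress filling the hull.

Inequality \eqref{wineq} is a cone version of Topping's theorem. His proof uses planar sections and a Crofton formula. Ours is based on a concavity property of the least area enclosing the parallel sets of $\Omega$. This comes from a barrier argument like the one used for isoperimetric profiles by Bavard and Pansu \cite{BP}.

Section \ref{sec2} collects facts on doubling and least area enclosures. Section \ref{sec3} gives three lower bounds for $\int|H|$. Section \ref{sec4} proves Theorem \ref{width}, and Section \ref{sec5} proves Theorem \ref{main}.

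\section{Preliminaries}\label{sec2}

We write $N$ for the outer normal of $\cC$ and $P$ for the perimeter relative to $\cC$. We set
$$A=|\Sigma|,\qquad M=\int_\Sigma|H|,\qquad A_0=\inf\{P(E):\Omega\subset E\subset\cC,\ E\text{ bounded}\},$$
and indicate the set when needed. Note that $0<A_0\leq A$.

\subsection{Divergence theorem, doubling and rounding}
By orthogonality, every $C^1$ vector field $X$ satisfies
\begin{equation}\label{div}
\int_\Sigma\divg_\Sigma X=\int_\Sigma H\langle X,\nu\rangle+\int_{\partial\overline\Sigma}\langle X,N\rangle .
\end{equation}
The last term is nonpositive if $X$ takes values in $\overline\cC$. For $X=x$ it vanishes, so
\begin{equation}\label{dil}
mA=\int_\Sigma H\langle x,\nu\rangle .
\end{equation}

Glue two copies of $\overline\cC\setminus\{O\}$ along their boundary. Near the seam we use the coordinates $(r,y,s)$, where $r=|x|$, $y\in\partial\omega$, and $s$ is the signed spherical distance to $\partial\omega$. The result is a smooth manifold with a Lipschitz metric. Orthogonality makes the double of $\overline\Sigma$ a closed $C^2$ hypersurface. We call $\Omega$ \emph{smooth} if this double is $C^\infty$.

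By mollifying symmetrically, every admissible set is a $C^2$ limit of smooth ones. If the double is only of class $C^1\cap W^{2,2}$, the same holds in that topology. In both cases $A$ and $M$ converge. So does $A_0$, because the sets differ by diffeomorphisms which tend to the identity in $C^1$.

We also need to round corners. Suppose that two $C^2$ boundaries, with even defining functions $f_1,f_2$, meet transversally along $\Gamma$. Replace $\max(f_1,f_2)$ or $\min(f_1,f_2)$ by the usual regularization at scale $\eps$. This rounds the intersection from inside, or the union from outside. The rounded part has area $O(\eps)$. After magnification by $1/\eps$, it converges to the product of a tangent space of $\Gamma$ and a convex arc which turns by less than $\pi$. Hence
\begin{equation}\label{round}
\limsup_{\eps\to0}\int_{\text{rounded part}}|H|\leq\pi\,\cH^{m-1}(\Gamma).
\end{equation}

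\subsection{Least area enclosures}\label{hull}
Let $\Omega$ be smooth and contain the vertex. Intersection with a ball $B_r$ does not increase $P$, so $A_0$ is attained by some set $E$. Let $S$ be the closure of its relative boundary, and let $Z=S\cap\overline\Sigma$.

Extend $\nu$ to a Lipschitz field of length at most one, tangent to $\partial\cC$. The divergence theorem gives a constant $\Lambda$ with $P(\Omega)\leq P(F\cap\Omega)+\Lambda|\Omega\setminus F|$ for all bounded $F\subset\cC$. By submodularity of the perimeter,
\begin{equation}\label{almost}
P(E)\leq P(F\cup\Omega)\leq P(F)+\Lambda|E\setminus F|.
\end{equation}

We use the regularity theory for such almost minimizers; see \cite[Part III]{Mag}, and \cite{GJ,DM} for the boundary. It gives $\cH^m(S\cap B_r(x))\leq Cr^m$. It also shows that $S$ is a $C^{1,\alpha}$ hypersurface orthogonal to $\partial\cC$, outside a compact set $S_{\rm sing}$ with $\cH^{m-1}(S_{\rm sing})=0$. Points of $Z$ are regular, since there a blow-up of the doubled set is a minimizing cone containing a half-space, and so is a half-space.

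By \eqref{almost}, $0\leq H_S\leq\Lambda$, so the double of the regular part is locally $W^{2,q}$ for all $q<\infty$. Off $Z$ the regular part is minimal and smooth up to $\partial\cC$. Almost everywhere on $Z$, the normals and mean curvatures of $S$ and $\Sigma$ agree.

Cover $S_{\rm sing}$ by finitely many balls with $\sum r_j^{m-1}$ small, and add up bump functions on them. For each $\eps>0$ this gives a smooth even function $\zeta\geq0$, supported within distance $\eps$ of $S_{\rm sing}$, such that
\begin{equation}\label{cutoff}
\zeta\geq1\text{ near }S_{\rm sing},\qquad\int_\cC|\nabla^2\zeta|+\int_S|\nabla\zeta|<\eps .
\end{equation}
Applying \eqref{div} on $S$ to $(1-\zeta)_+x$ and letting $\eps\to0$ yields $mA_0=\int_ZH\langle x,\nu\rangle$. Subtracting this from \eqref{dil}, we find
\begin{equation}\label{lost}
m(A-A_0)\leq\rho\int_{\Sigma\setminus Z}|H|\qquad\text{if }\Omega\subset B_\rho .
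\end{equation}

\subsection{The Minkowski inequality for the least enclosing area}

\begin{theorem}[{\cite[Theorem 1.1]{BFM}}]\label{bfm}
Let $\mathcal M^{m+1}$, $m\geq2$, be a complete manifold with nonnegative Ricci curvature and asymptotic volume ratio $\vartheta>0$. Let $F\subset\mathcal M$ be a bounded open set with smooth boundary, and let $|\partial F^*|$ be the least perimeter of a bounded set containing $F$. Then
$$\int_{\partial F}|H|\geq m\,(\vartheta|S^m|)^{1/m}\,|\partial F^*|^{(m-1)/m}.$$
\end{theorem}

\begin{lemma}\label{conebfm}
Let $\beta<\pi/2$. Let $F\subset\cC$ be a bounded open set containing the vertex, whose doubled boundary is of class $C^1\cap W^{2,2}$. Then
$$M(F)\geq m|\omega|^{1/m}A_0(F)^{(m-1)/m}.$$
\end{lemma}

\begin{proof}
We may assume that $F$ is smooth. Write $\cC=\{x_n>f(x')\}$, with $f$ convex, homogeneous, and smooth and positive for $x'\neq0$. Compose $f$ with a smooth convex nondecreasing function which is constant near $0$ and equals the identity beyond a small number. This gives a smooth convex domain $\cC'\subset\cC$ which differs from $\cC$ only in a small sector inside $F$.

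Take a smooth convex arc $(\psi,\gamma)$ in $\{\psi\geq0\}$ which joins $(0,-1)$ to $(0,1)$ and has contact of infinite order with the lines $\gamma=\pm1$ at its ends. Join the two copies $\cC'\times\{\pm\eps\}$ by the collar
$$\{(y+\eps\psi N(y),\,\eps\gamma):\ y\in\partial\cC'\}\subset\R^{n+1}.$$
The result is a complete smooth convex hypersurface $\mathcal M$. It has nonnegative curvature and $\vartheta|S^m|=2|\omega|$.

Let $\widehat F\subset\mathcal M$ consist of the two copies of $F\cap\cC'$ and the part of the collar over the trace of $F$ on $\partial\cC'$. Its boundary is $C^{1,1}$, so Theorem \ref{bfm} applies to it by approximation. With $\sigma$ the arclength along the scaled arc, the collar metric is $d\sigma^2+|(I+\eps\psi\nabla N)dy|^2$. Its first derivatives are locally bounded independently of $\eps$. Hence $\int_{\partial\widehat F}|H|=2M(F)+O(\eps)$.

Any bounded set containing $\widehat F$ gives a competitor for $A_0(F)$ in each flat copy, after the tip $\cC\setminus\cC'$ is put back. So $|\partial\widehat F^*|\geq2A_0(F)$. Now let $\eps\to0$.
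\end{proof}

\section{Three lower bounds for the total mean curvature}\label{sec3}

The first bound is effective when $\Omega$ lies in a small ball.

\begin{lemma}\label{first}
Let $\beta<\pi/2$, and let $\Omega\subset B_\rho$ be smooth and contain the vertex. Then
$$M\geq m|\omega|^{1/m}A_0^{(m-1)/m}+\frac m\rho(A-A_0).$$
\end{lemma}

\begin{proof}
By \eqref{lost}, it suffices to show that $\int_ZH\geq m|\omega|^{1/m}A_0^{(m-1)/m}$. Take $\zeta$ as in \eqref{cutoff}, with support disjoint from $Z$. On a level set of $\zeta$ we have $|H||\nabla\zeta|\leq C|\nabla^2\zeta|$. By Sard's theorem and the coarea formula, there is $c\in(0,1)$ such that $U=\{\zeta>c\}$ has smooth boundary, transversal to $S$, and
$$M(U)+\cH^{m-1}(S\cap\partial U\cap\cC)\leq C\eps .$$
Round $E\cup U$ from outside. By \eqref{round}, we get a set $F\supset\Omega$ as in Lemma \ref{conebfm} with $M(F)\leq\int_ZH+C\eps$. Since $A_0(F)\geq A_0$, the claim follows as $\eps\to0$.
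\end{proof}

The second bound is effective when $A/A_0$ is large.

\begin{lemma}\label{second}
Every smooth admissible set satisfies
$$M\geq m\Big(\frac{|\omega|}{nA_0}\Big)^{1/m}A .$$
\end{lemma}

\begin{proof}
Let $E\subset\cC$ be a bounded set of finite perimeter containing $\Omega$ and a neighborhood of $\Sigma$. We can make $P(E)$ arbitrarily close to $A_0$. Indeed, it suffices to move a competitor for a short time along a field which is tangent to $\partial\cC$ and points out of $\Omega$ on $\overline\Sigma$.

Let $\eta_\eps$ be an even mollifier on $\R^n$, let $\sigma>0$, and put
$$\chi=\mathbf 1_E*\eta_\eps,\quad\mu=(\cH^m|_\Sigma)*\eta_\eps,\quad T=\sigma\chi I+\big((I-\nu\otimes\nu)\cH^m|_\Sigma\big)*\eta_\eps .$$
At each point, $T$ is an average of matrices $\sigma\chi I+\mu(I-e\otimes e)$ with $|e|=1$. By concavity of $\det^{1/n}$, we have $\det T\geq\sigma\chi\mu^m$. Set $f=(\det T)^{1/m}$ and $J=\int f$. For small $\eps$ we have $\chi=1$ near any given compact subset of $\Sigma$. Therefore
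\begin{equation}\label{J}
\liminf_{\eps\to0}J\geq\sigma^{1/m}A .
\end{equation}

Let $W=\cC\cap B_1$, so that $|W|=|\omega|/n$. By the theorems of Brenier and McCann \cite[Chapters 2 and 4]{Vi}, there is a convex function $\phi$ on $\R^n$ with $\nabla\phi\in\overline W$ whose pointwise Hessian satisfies $\det\nabla^2\phi=|W|f/J$ almost everywhere on $\{f>0\}$. The arithmetic-geometric mean inequality gives
$$\operatorname{tr}(T\nabla^2\phi)\geq n\big(f^m\,|W|f/J\big)^{1/n}=nf\,(|W|/J)^{1/n}.$$
The smooth field $X=\nabla\phi*\eta_\eps$ takes values in $\overline W$, so $|X|\leq1$ and $\langle X,N\rangle\leq0$. The singular part of the Hessian of $\phi$ is nonnegative. Using \eqref{div}, we get
$$n|W|^{1/n}J^{m/n}\leq\int_\Sigma\divg_\Sigma X+\sigma\int_E\divg X\leq M+\sigma P(E).$$
By \eqref{J} and the choice of $E$,
$$M\geq n|W|^{1/n}\sigma^{1/n}A^{m/n}-\sigma A_0 .$$
Choosing $\sigma=|W|^{1/m}A\,A_0^{-n/m}$ finishes the proof.
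\end{proof}

From now on, let $\delta=\dfrac1{mn}$.

\begin{corollary}\label{bounded}
Let $\beta<\pi/2$ and $R>0$. If $\Omega\subset B_{(1+\delta)R}$ is admissible and $A\leq|\omega|R^m$, then $M\geq mA/R$.
\end{corollary}

\begin{proof}
We may assume that $\Omega$ is smooth and contains the vertex. For this we approximate, add a tiny disjoint sector if necessary, and increase $R$ slightly. If $A\geq nA_0$, Lemma \ref{second} gives the claim.

Otherwise write $A_0=z^mA$, with $z\leq1$ and $z^m\geq1/n$. Lemma \ref{first} gives
$$M\geq\frac{mA}R\Big(z^{m-1}+\frac{1-z^m}{1+\delta}\Big).$$
The bracket is at least $1+z^{m-1}(1-z)-\delta(1-z^m)$. This is at least $1$, because $z^{m-1}\geq1/n$ and $1-z^m\leq m(1-z)$.
\end{proof}

The third bound concerns the part of $\Sigma$ far from the vertex. Put
$$\Sigma_s=\Sigma\cap\{|x|>s\},\qquad a(s)=|\Sigma_s|,\qquad L(s)=\cH^{m-1}(\Sigma\cap\partial B_s).$$

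\begin{lemma}\label{third}
Let $\beta\leq1$ and $\tau>0$, and put $q=\tau/(\tau+\beta)$. If $\Omega$ is smooth and $s>0$ is a regular value of $|x|$ on $\overline\Sigma$, then
$$\int_{\Sigma_s}|H|+L(s)\geq\frac m{\tau+\beta}\Big((q|\omega|)^{1/m}a(s)^{(m-1)/m}-\frac{a(s)}s\Big).$$
\end{lemma}

\begin{proof}
Since $a\mapsto a^{(m-1)/m}$ is subadditive, it suffices to treat one component $\Sigma'$ of $\overline{\Sigma_s}$. Let $a$ and $L$ refer to this component, and put $\lambda=(\int_{\Sigma'}|H|+L)/a$.

\textbf{Step 1:} We solve a Neumann problem. With $\eta$ the outer conormal, consider
$$\Delta u=\lambda-|H|\ \text{ in }\Sigma',\qquad\partial_\eta u=1\ \text{ on }\partial B_s,\qquad\partial_Nu=0\ \text{ on }\partial\cC .$$
On the double of $\Sigma'$ this is a compatible Neumann problem with smooth boundary and Lipschitz coefficients. Its even solution is $C^1$ on $\Sigma'$, including the corners, and $C^2$ in the interior.

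Let $x_0$ be a minimum point of $u$, and set
$$r_0=|x_0|\geq s,\qquad t=(\tau+\beta)r_0,\qquad U=\{z\in\cC:r_0<|z|<(1+\tau)r_0\}.$$
Two points of $\overline\cC$ at radii $r_1\leq r_2$ are at distance at most $r_2-r_1+\beta r_1$. Hence $\operatorname{diam}U\leq t$, and $|z-x_0|<t$ for $z\in U$. Also $|U|\geq\tau|\omega|r_0^{n}$.

\textbf{Step 2:} We cover $U$ by a normal map. For $z\in U$, let $x$ minimize
$$w(x)=u(x)+\frac{|x-z|^2}{2t}$$
over $\Sigma'$. Since $u(x)\geq u(x_0)$, we have $|x-z|\leq|x_0-z|<t$. This holds however long $\Sigma'$ may be.

If $x\in\partial B_s$, then $\partial_\eta w\geq1-|x-z|/t>0$. If $x\in\partial\cC$, then $\partial_Nw=-\langle z,N\rangle/t>0$. Both are impossible at a minimum. This includes the corners, where the two parts of the boundary are orthogonal. So $x$ is an interior point, and for some $y$ with $|y|<t$,
$$z=\Phi(x,y):=x+t\nabla u(x)+y\nu(x),\qquad I+t\nabla^2u+y\,\II\geq0,$$
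where $\II=\nabla\nu$.

\textbf{Step 3:} We estimate the volume. The Jacobian of $\Phi$ is the determinant of the last matrix, whose trace is at most $m+t\lambda$. So the Jacobian is at most $(1+t\lambda/m)^m$ at the points found in Step 2. For fixed $x$, the set of $y$ with $\Phi(x,y)\in U$ has length at most $t$. The area formula yields
$$\tau|\omega|r_0^n\leq ta\,(1+t\lambda/m)^m .$$
Equivalently,
$$\lambda\geq\frac m{\tau+\beta}\Big(\Big(\frac{q|\omega|}a\Big)^{1/m}-\frac1{r_0}\Big).$$
Multiply by $a$ and use $r_0\geq s$.
\end{proof}

\section{The proof of Theorem \ref{width}}\label{sec4}

We first work in a cone without boundary. Let $(\mathcal L,g)$ be a smooth two-sphere with Gauss curvature $\kappa_g\geq1$. Let $\mathcal X$ be the cone over $\mathcal L$, with metric $dr^2+r^2g$. Let $D\subset\{r\leq\rho\}$ be a compact connected domain with smooth boundary which contains a neighborhood of the vertex. Define
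$$h_D(\theta)=\max\{r\cos d_g(\theta,y):(r,y)\in D\},\qquad D_t=\{\operatorname{dist}(\cdot,D)\leq t\}.$$
Let $\mathcal A(t)$ be the least perimeter of a bounded set containing $D_t$.

\begin{proposition}\label{concave}
The function $\mathcal A(t)-|\mathcal L|t^2$ is concave on $[0,\infty)$. Moreover,
$$\int_{\partial D}H^+\geq2\int_{\mathcal L}h_D,\qquad\int_{\partial D}|H|\geq2\int_{\mathcal L}h_D+\frac2\rho\big(|\partial D|-\mathcal A(0)\big).$$
\end{proposition}

\begin{proof}
Fix $t\geq0$. A minimizer $E$ exists as in Section \ref{hull}. Put $S=\partial E$.

\textbf{Step 1:} $S$ is a connected $C^{1,1}$ surface.

The set $D_t$ is a union of balls of a fixed small radius. Each such ball $B$ away from the vertex satisfies $P(F\cup B)\leq P(F)+\Lambda|B\setminus F|$, with a uniform $\Lambda$. Adjoining countably many of them, we obtain \eqref{almost} for competitors which agree with $E$ near the vertex. In dimension three there is no singular set. Thus $S$ is of class $C^{1,\alpha}\cap W^{2,q}$, it has $0\leq H_S\leq\Lambda$, and it is minimal off the contact set.

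We recall the standard obstacle problem argument for $C^{1,1}$ regularity. Write $S$ locally as the graph of $v$, with $E$ below it. Then $a^{ij}v_{ij}=f$, where the coefficients are H\"older continuous and uniformly elliptic, and $f$ is bounded. Off the contact set, $f$ agrees with a H\"older function.

At a contact point $x_0$, the interior ball gives $v\geq\ell-C|x-x_0|^2$, where $\ell$ is the tangent affine function. Apply the Harnack inequality \cite[Section 9.8]{GT} to $v-\ell+Cr^2$ on the disc of radius $r$ about $x_0$. It gives $|v-\ell|\leq C|x-x_0|^2$. This bounds $\nabla^2v$ almost everywhere on the contact set. At any other point, the bound follows from the Schauder estimate for $v-\ell$ on the largest disc which avoids the contact set.

Removing a component of $E$ disjoint from $D_t$ would lower the perimeter. So would filling a bounded component of the complement. Thus $E$ and its complement are connected. Since $\mathcal X$ is homeomorphic to $\R^3$, the surface $S$ is connected.

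\textbf{Step 2:} We construct an upper barrier for $\mathcal A$.

For small $|s|$ with $t+s\geq0$, the surface at signed distance $s$ from $S$ encloses $D_{t+s}$. Since $\II$ is bounded, the expansion of its area gives
\begin{equation}\label{barrier}
\mathcal A(t+s)\leq\mathcal A(t)+s\int_SH_S+\frac{s^2}2\int_S\big(2\det\II-\operatorname{Ric}(\nu,\nu)\big)+O(|s|^3).
\end{equation}
Put $k=(\kappa_g-1)/r^2\geq0$ and $\nu_r=\langle\nu,\partial_r\rangle$. The ambient sectional curvature of the tangent plane of $S$ is $k\nu_r^2$, and $\operatorname{Ric}(\nu,\nu)=k(1-\nu_r^2)$. The Gauss--Bonnet formula holds on $S$ by approximation. Hence the last integral in \eqref{barrier} equals
$$4\pi\chi(S)-\int_Sk(1+\nu_r^2)\ \leq\ 8\pi-2\int_Sk|\nu_r|.$$
The radial projection $S\to\mathcal L$ is onto and has Jacobian $|\nu_r|/r^2$. Therefore
$$\int_Sk|\nu_r|\geq\int_{\mathcal L}(\kappa_g-1)=4\pi-|\mathcal L|,$$
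and the last integral in \eqref{barrier} is at most $2|\mathcal L|$.

The function $\mathcal A$ is nondecreasing. It is right continuous by \eqref{barrier}, and left continuous by compactness and lower semicontinuity of the perimeter. So $\mathcal A(t)-|\mathcal L|t^2$ is continuous, with nonpositive upper symmetric second derivative at every $t>0$. It is therefore concave.

\textbf{Step 3:} We compare the slopes at zero and at infinity.

Let $Z$ be the contact set for $t=0$. Concavity and \eqref{barrier} give
\begin{equation}\label{upper}
\mathcal A(t)\leq\mathcal A(0)+t\int_ZH+|\mathcal L|t^2 .
\end{equation}
Since $\operatorname{diam}\mathcal L\leq\pi$, the squared distance between $(r,y)$ and $(r',\theta)$ is $r^2+r'^2-2rr'\cos d_g(y,\theta)$. For $t\geq\rho$ it follows that $D_t$ contains all $(r',\theta)$ with $r'\leq h_D(\theta)+\sqrt{t^2-\rho^2}$. Radial projection gives
$$\mathcal A(t)\geq\int_{\mathcal L}\big(h_D+\sqrt{t^2-\rho^2}\big)^2=|\mathcal L|t^2+2t\int_{\mathcal L}h_D+O(1).$$
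Comparing with \eqref{upper}, we get $\int_ZH\geq2\int_{\mathcal L}h_D$. This proves the first inequality. The covariant derivative of $r\partial_r$ is the identity, so \eqref{lost} holds in $\mathcal X$ as well. This proves the second.
\end{proof}

We return to a convex cone in $\R^3$. Let $\Omega$ be as in Theorem \ref{width}, and set
$$b=\frac1{|\omega|}\int_\omega h,\qquad\rho=\sup_\Omega|x| .$$

\begin{corollary}\label{three}
We have $\int_\Sigma H^+\geq2|\omega|b$ and $M\geq2|\omega|b+\frac2\rho(A-A_0)$.
\end{corollary}

\begin{proof}
We may assume that $\Omega$ is smooth. Let $\mathcal L$ be the double of $\overline\omega$. Near the seam its metric is $ds^2+(\cos s-\kappa(y)\sin|s|)^2dy^2$, where $\kappa\geq0$ is the geodesic curvature of $\partial\omega$. Let $\eta_\eps$ be an even mollifier supported in $(-\eps,\eps)$, and let $c_\eps=\int\eta_\eps(s)\cos s\,ds$. Replace this metric by
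$$g_\eps=ds^2+J_\eps^2dy^2,\qquad J_\eps=\cos s-c_\eps^{-1}\kappa(y)\,(\eta_\eps*\sin|\cdot|)(s).$$
It is smooth, and unchanged for $|s|\geq\eps$. Since $(\partial_s^2+1)\sin|s|=2\delta_0$, its curvature is $1+2\kappa\eta_\eps/(c_\eps J_\eps)\geq1$.

Apply Proposition \ref{concave} to the double $D$ of $\overline\Omega$. The metrics $g_\eps$ converge uniformly and have bounded first derivatives. So the area of $\partial D$ and the integrals of $H^+$ and $|H|$ tend to twice their values on $\Sigma$. Doubling competitors shows that $\limsup\mathcal A(0)\leq2A_0$. By convexity of $\omega$, we have $h_D\geq h-o(1)$ on each copy of $\omega$. Let $\eps\to0$.
\end{proof}

Put $d(x)=\max_{\theta\in\overline\omega}(\langle x,\theta\rangle-h(\theta))$ and $Q_t=\{x\in\overline\cC:d(x)\leq t\}$. Each $Q_t$ with $t\geq0$ is a convex body containing $\Omega$ and $O$.

\begin{lemma}\label{mixed}
For $t\geq0$ we have $P(Q_t)\leq|\omega|(b+t)^2$. In particular, $A_0\leq|\omega|b^2$.
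\end{lemma}

\begin{proof}
Let $W=\overline{\cC\cap B_1}$. Its support function equals $1$ on $\overline\omega$. The support functions of both $W$ and $Q_t$ vanish at the normals of $\partial\cC$. Almost every normal of $\partial Q_t\cap\cC$ lies in $\overline\omega$. Hence the mixed volumes satisfy
$$3V(Q_t,Q_t,W)=P(Q_t),\quad3V(Q_t,W,W)\leq|\omega|(b+t),\quad3|W|=|\omega| .$$
Now use Minkowski's quadratic inequality $V(Q_t,Q_t,W)|W|\leq V(Q_t,W,W)^2$; see \cite[Theorem 7.2.1]{Sch}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{width}}]
Inequality \eqref{wineq} is part of Corollary \ref{three}. For \eqref{capineq}, put $\gamma=\frac{3-p}{p-1}$ and $\phi=(1+d_+/b)^{-\gamma}$. Since $|\nabla d|=1$ almost everywhere, the coarea formula and Lemma \ref{mixed} give
$$\int_\cC|\nabla\phi|^p\leq|\omega|\gamma^pb^{\gamma p}\int_0^\infty(b+t)^{2-(\gamma+1)p}\,dt=|\omega|\gamma^{p-1}b^{3-p}.$$
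Combine this with \eqref{wineq}. For the sector $B_R\cap\cC$ we have $h\equiv R$, and $\phi=(|x|/R)^{-\gamma}$ is its capacitary potential outside the sector. So both inequalities are equalities.
\end{proof}

\begin{remark}
Suppose that equality holds in \eqref{capineq} and that $\cC\setminus\overline\Omega$ is connected. Then $\phi$ is the capacitary potential, so $\overline\Omega=Q_0$ and $|\nabla\phi|=\gamma/b$ on $\Sigma$. Thus $\phi$ solves the overdetermined problem of \cite{MYY}.
\end{remark}

\section{The proof of Theorem \ref{main}}\label{sec5}

We rescale so that $A=|\omega|$. Then \eqref{mink} reads $M\geq mA$.

\begin{proof}[\textbf{Proof of the inequality in case (i)}]
We may assume that $\Omega$ is smooth.

\textbf{Step 1:} We find a regular value $s\in(1+\delta/2,1+\delta)$ such that
\begin{equation}\label{good}
\int_{\Sigma_s}|H|\geq\pi L(s)+m\,a(s).
\end{equation}

Take $\tau=\delta^2/40$ in Lemma \ref{third}. The assumption on the aperture gives $\beta/\tau\leq1/(5n)$. Since $\delta\leq1/6$,
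$$q^{1/m}\geq1-\frac\delta5,\qquad\frac1{1+\delta/2}\leq1-\frac{6\delta}{13},\qquad\tau+\beta\leq\frac{2\delta^2}{75}.$$
Consequently,
$$\frac1{\tau+\beta}\Big(q^{1/m}-\frac1{1+\delta/2}\Big)\geq\frac{75}{2\delta^2}\cdot\frac\delta4\geq\frac9\delta .$$
As $a(s)\leq|\omega|$, Lemma \ref{third} gives, for each regular value $s>1+\delta/2$,
$$\int_{\Sigma_s}|H|+L(s)\geq\frac{9m}\delta\,|\omega|^{1/m}a(s)^{(m-1)/m}.$$

Suppose that \eqref{good} fails at all regular values in the interval. Then $a(s)>0$ at these values, and
$$(\pi+1)L(s)\geq m\Big(\frac9\delta-1\Big)|\omega|^{1/m}a(s)^{(m-1)/m}.$$
Almost every value is regular, and $-a'\geq L$ almost everywhere by the coarea formula. Since $a^{1/m}$ is nonincreasing, integration over the interval yields
$$|\omega|^{1/m}\geq a(1+\delta/2)^{1/m}\geq\frac{9-\delta}{2(\pi+1)}\,|\omega|^{1/m}.$$
This is impossible, because $9-\frac16>2(\pi+1)$.

\textbf{Step 2:} We cut $\Omega$ at this radius.

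Let $c=\cH^m(\Omega\cap\partial B_s)$. The radial projection of $\Sigma_s$ onto $\partial B_s$ does not increase area, and it covers $\Omega\cap\partial B_s$. Hence $c\leq a(s)$, and
$$P(\Omega\cap B_s)=A-a(s)+c\leq|\omega| .$$
Round $\Omega\cap B_s$ from inside, and apply Corollary \ref{bounded} with radii $R$ decreasing to $1$. By \eqref{round},
$$\int_{\Sigma\cap B_s}|H|+\frac ms\,c+\pi L(s)\geq m\big(A-a(s)+c\big).$$
This holds trivially if $\Omega\cap B_s$ is empty. Since $s>1$, adding \eqref{good} gives $M\geq mA$.
\end{proof}

\begin{proof}[\textbf{Proof of the inequality in case (ii)}]
Choose $e\in\overline\omega$ with $\rho e\in\overline\Omega$. Then $h(\theta)\geq\rho\langle e,\theta\rangle_+$. By convexity, $\omega$ is swept out by geodesics from $e$, of lengths $\ell\leq\pi/2$. Along each of them,
$$\int_0^\ell\cos t\sin t\,dt\geq\frac12\int_0^\ell\sin t\,dt .$$
Hence $\rho\leq2b$. If $b\geq1$, Corollary \ref{three} gives $M\geq2|\omega|$. If $b<1$, Corollary \ref{three} and Lemma \ref{mixed} give
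$$M\geq2|\omega|\Big(b+\frac{1-b^2}{2b}\Big)\geq2|\omega| .$$

For an arbitrary aperture the same argument gives $\rho\leq4b$. This leads to the factor $\sqrt3/2$ mentioned in the introduction.
\end{proof}

\begin{proof}[\textbf{The equality case}]
Sectors give equality. Conversely, let $M=mA$ with $A=|\omega|$. Deform $\Omega$ by a smooth field $X$ with compact support in $\cC$, such that $H\neq0$ on $\Sigma\cap\operatorname{supp}X$. The hypotheses are preserved, so the first variation of $M-m|\omega|^{1/m}A^{(m-1)/m}$ vanishes.

The first variations of $A$ and of $\int H$ are
$$\int_\Sigma H\langle X,\nu\rangle\qquad\text{and}\qquad\int_\Sigma(H^2-|\II|^2)\langle X,\nu\rangle .$$
The second formula extends to $C^2$ hypersurfaces by approximation. Hence, wherever $H\neq0$,
$$(m-1)|H|=H^2-|\II|^2\leq\frac{m-1}mH^2 .$$
So at each point either $H=0$ or $|H|\geq m$. No component of $\Sigma$ is minimal, by \eqref{dil} applied to that component. By continuity, $|H|\geq m$ everywhere. Since $M=mA$, we have $|H|\equiv m$, and the last inequality is an equality. Thus $\Sigma$ is umbilic, and each component lies in a unit sphere.

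Consider a component, with center $x_0$, and let $\theta\in\omega$. Since $\langle\theta,N\rangle<0$, the maximum of $\langle x,\theta\rangle$ on its closure is attained at an interior point, which must be $x_0+\theta$. So the component contains $x_0+\omega$. Comparing areas, we get $\overline\Sigma=x_0+\overline\omega$.

For $\theta\in\partial\omega$ we have $\langle x_0,N(\theta)\rangle=\langle x_0+\theta,N(\theta)\rangle\leq0$, so $x_0\in\overline\cC$. Formula \eqref{dil} now gives $\int_\omega\langle x_0,\theta\rangle=0$. Since $\beta\leq\pi/2$, the integrand is positive unless $x_0=O$. Therefore $\Omega=B_1\cap\cC$.
\end{proof}

\end{document}
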